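\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\title{Discretised Hilbert Space and Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\begin{document}
\maketitle

\begin{abstract}
In Palmer's discretisation of Hilbert space, a state is defined only in bases where its squared amplitudes, and its phases in units of $2\pi$, are rational. For the two-spin singlet, an `impossible triangle' then removes an entry from the look-up table behind Bell's inequality. Here this result is extended to every entangled pure state, of any number of parties and in any finite dimensions. For generic measurement settings, complete look-up tables exist arbitrarily close to a given experiment if and only if the state is a product. Much more is true of a genuinely entangled state other than a Bell pair: no nearby exact state is rational for two different choices of nominal settings, however the exact settings are adjusted within a tolerance that does not depend on the fineness of the discretisation. Statistical Independence is then violated maximally, even for the settings that experimenters control. For the exceptional Bell pair, it is shown that the grid of prime order $p\ge5$ contains no non-degenerate closed polygon with any number of sides. This yields a single family of bit strings which reproduces the singlet statistics exactly on an entire network of settings.
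\end{abstract}

\section{Introduction}
\label{intro}

Bell's theorem assumes that the distribution $\rho$ of hidden variables $\lambda$ is unaffected by conditioning on the measurement settings $X$:
\begin{equation}
\label{statind}
\rho(\lambda|X)=\rho(\lambda).
\end{equation}
Palmer \cite{P22} has proposed an arithmetic reason why this Statistical Independence assumption might fail. If states exist only in bases where squared amplitudes and phases are rational, then some measurements that were not performed could not have been performed. His central tool is the Impossible Triangle Corollary: apart from a few special angles, a spherical triangle with rational angles cannot have three sides with rational cosines.

The proposal has since been developed into Rational Quantum Mechanics \cite{P24,P25,P26a,P26b}. There the prime grid size $p$ is replaced by a general integer $L$, and the \emph{nominal} settings chosen by experimenters are distinguished from the \emph{exact} settings realised by their apparatus. It is argued in \cite{P26a} that (\ref{statind}) fails for exact settings but holds for nominal ones, so that no conspiracy is involved. Sen \cite{Sen} formalised an earlier version as a hidden-variable model, and found that his model violates independence in both senses. The Bell analysis in these papers concerns the singlet, and its arithmetic concerns a single triangle.

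This leaves open whether the mechanism works for other entangled states, whether it survives a small change of state or settings, and whether longer chains of counterfactuals can close up where a triangle cannot. All three questions are answered below. The mechanism works for every entangled pure state, and does so on open sets. However, away from Bell pairs it is far more restrictive than the singlet suggests, and it is incompatible with independence of the nominal settings.

Section \ref{dhs} proves two number-theoretic results, one on vanishing sums and one on impossible polygons. Section \ref{cons} contains the main result, Theorem \ref{single}, and the characterisation of entanglement by look-up tables, Theorem \ref{table}. Section \ref{det} draws the consequences for deterministic models. Section \ref{tuning} gives an explicit tolerance and shows how narrow the Bell-pair exception is.

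The methods have classical precedents. Theorem \ref{sums} is a variant of Mann's theorem \cite{Mann}, and bounds of this kind for algebraic coefficients are known \cite{DZ}. A short proof is included for completeness. Mann's theorem was applied to plane configurations with rational lengths and angles in \cite{SSZ}. Theorem \ref{polygon} follows the tradition of excluding relations between rotations by divisibility \cite{Sw,RS}. The closest work is \cite{CRS}, which treats two rotations of finite order about fixed axes, whereas here every side and angle may be different. The use of dense sets of measurements to evade no-go theorems goes back to \cite{Meyer,CK}.

\section{Discretising Complex Hilbert Space}
\label{dhs}

Call $z\in\mathbb C$ a \emph{rational amplitude} if $z=\sqrt r\,\zeta$, where $r\ge0$ is rational and $\zeta$ is a root of unity. Such numbers are closed under multiplication and conjugation. Call an array \emph{rational} if its entries become rational amplitudes after multiplication by one overall phase. For a qubit, the grid of \cite{P22,P25} is
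\begin{equation}
\label{grid}
\cos^2\frac\theta2=\frac mL,\qquad \frac{\phi}{2\pi}=\frac nL,
\end{equation}
with $L=p$ prime in \cite{P22}. These states, and their many-qubit versions, are rational for every $L$. Anything proved impossible for rational arrays is therefore impossible on all these grids at once.

The role of Niven's theorem in \cite{P22} will be played by the following statement.

\begin{theorem}
\label{sums}
For $K\ge2$ let $Q=4\prod_{\ell\le K^2}\ell$, the product being over primes, and put $\chi(z)=(z/\bar z)^Q$. If at most $K$ non-zero rational amplitudes sum to zero, then the terms sharing any given value of $\chi$ sum to zero.
\end{theorem}

\begin{proof}
The sum splits into minimal vanishing subsums, so it suffices to show that $\chi$ is constant on a minimal one. Write it as $\sum_j\sqrt{r_j}\,\zeta_j=0$, and divide through so that $\zeta_1=1$. Let $N$ be the least common multiple of the orders of the $\zeta_j$. We show that $N$ divides $Q$.

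For $a$ coprime to $N$, some automorphism $\sigma$ of $\overline{\mathbb Q}$ raises all $N$th roots of unity to the power $a$. Since $\sigma^2$ fixes each $\sqrt{r_j}$, we have $\sum_j\sqrt{r_j}\,\zeta_j^{a^2}=0$.

Let $\ell^e$, with $e\ge1$, be the exact power of a prime $\ell$ in $N$. Write $\zeta_j=\eta_j\omega^{b_j}$, where $\omega$ is a primitive $\ell^e$th root of unity, $0\le b_j<\ell^e$, and $\eta_j$ has order prime to $\ell$. Then $b_1=0$, and some $b_j$ is prime to $\ell$. Put $C_b=\sum_{b_j=b}\sqrt{r_j}\,\eta_j$. Taking $a\equiv1\pmod{N/\ell^e}$ gives
\begin{equation}
\label{squares}
\sum_b C_b\,\omega^{bx}=0\quad\text{whenever $x$ is the square of a unit modulo $\ell^e$.}
\end{equation}

Suppose that $\ell$ is odd and $e\ge2$, or that $\ell=2$ and $e\ge4$. Then every $x=1+u\ell^{e-1}$ is such a square. Summing (\ref{squares}) over $0\le u<\ell$ gives $\sum_{\ell|b}C_b\omega^b=0$. This is a proper non-empty subsum, contradicting minimality.

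Now suppose that $\ell$ is odd and $e=1$. Choose $b_0$ with $|C_{b_0}|$ largest. It is non-zero, since $C_0\ne0$ by minimality. Multiply (\ref{squares}) by $\omega^{-b_0x}$ and sum over the $(\ell-1)/2$ non-zero squares $x$. The quadratic Gauss sum has modulus $\sqrt\ell$, so $|\sum_x\omega^{cx}|\le(\sqrt\ell+1)/2$ for $c\not\equiv0$. Hence $\ell-1\le(K-1)(\sqrt\ell+1)$, that is, $\ell\le K^2$. Thus $N$ divides $Q$.
\end{proof}

Because $Q$ depends only on the number of terms, $\chi$ is one fixed continuous function on $\mathbb C\setminus\{0\}$. This turns an arithmetic obstruction into an open condition.

\begin{corollary}[Separation]
Let $w_1,\dots,w_K$ be non-zero complex numbers. Suppose that a set $\mathcal C$ of indices satisfies
\[
\sum_{\alpha\in\mathcal C}w_\alpha\ne0,\qquad \chi(w_\alpha)\ne\chi(w_\beta)\quad\text{for all }\alpha\in\mathcal C,\ \beta\notin\mathcal C .
\]
Then some neighbourhood of $(w_1,\dots,w_K)$ contains no rational array whose entries sum to zero.
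\end{corollary}

\begin{proof}
The hypotheses persist in a neighbourhood and are unaffected by an overall phase. They make $\mathcal C$ a union of classes of terms with equal $\chi$. For a rational array with sum zero, Theorem \ref{sums} would force the sum over $\mathcal C$ to vanish.
\end{proof}

The second result concerns chains of unlimited length. Fix a prime $p$, put $\kappa=1/(p-1)$, and extend the $p$-adic valuation to a valuation $v$ on $\overline{\mathbb Q}$ with $v(p)=1$. For a root of unity $\zeta\ne1$, the value $v(1-\zeta)$ is $\kappa/p^{s-1}$ if $\zeta$ has order $p^s$, and is zero otherwise \cite{Wash}. In particular it is at most $\kappa$.

\begin{theorem}[Impossible Polygon]
\label{polygon}
Let $P_0,\dots,P_k$ be points on the unit sphere, joined in order by great-circle arcs of lengths $\theta_j\in(0,\pi)$. Suppose that each $\cos^2(\theta_j/2)$ is rational, with valuation $-h_j$, where $h_j>2\kappa$. Suppose that the angles between consecutive arcs are rational multiples of $\pi$ other than $0$ and $\pi$. Then the angular distance $\Theta$ from $P_0$ to $P_k$ satisfies
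\begin{equation}
\label{val}
v\Big(\cos^2\frac\Theta2\Big)\le-\sum_{j=1}^k h_j+2(k-1)\kappa<0 .
\end{equation}
In particular $P_k\ne P_0$, so no such chain closes into a polygon.
\end{theorem}

\begin{proof}
Place $P_0$ at the north pole of the Bloch sphere and $P_1$ on the zero meridian. Let $\phi_j$ be the oriented angle at $P_j$ from the direction of $P_{j-1}$ to that of $P_{j+1}$. With $c_j=\cos(\theta_j/2)$, $t_j=\tan(\theta_j/2)$ and $\omega_j=e^{i\phi_j}$, put
\[
H_j=c_j\begin{pmatrix}1&t_j\\ t_j&-1\end{pmatrix},\qquad D_j=\begin{pmatrix}1&0\\0&\omega_j\end{pmatrix}.
\]
Here $H_j$ is the half-turn exchanging the ends of the arc of length $\theta_j$ that runs down the zero meridian from the pole, and $D_j$ is a rotation about the pole. By induction, $H_1D_1\cdots D_{j-1}H_j$ takes the pole to $P_j$, and takes the direction of the zero meridian to that of $P_{j-1}$. Hence $\cos^2(\Theta/2)=|g|^2$, where $g$ is the upper entry of $H_1D_1\cdots D_{k-1}H_k(1,0)^{\mathsf T}$.

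We evaluate this product from the right, and claim that after each $H_j$ the vector has the form $x(1,z)^{\mathsf T}$ with $v(1+z^2)>\kappa$. Since $v(1+t_j^2)=h_j$, this is true of the first vector $c_k(1,t_k)^{\mathsf T}$. Applying $H_jD_j$ multiplies $x$ by $c_j(1+t_j\omega_jz)$, and replaces $z$ by $z'=(t_j-\omega_jz)/(1+t_j\omega_jz)$, for which
\begin{equation}
\label{step}
1+z'^2=\frac{(1+t_j^2)(1+\omega_j^2z^2)}{(1+t_j\omega_jz)^2}.
\end{equation}
Put $\eta=v(1-\omega_j^2)\le\kappa$. Both $t_j^2$ and $z^2$ differ from $-1$ by numbers of valuation greater than $\kappa$. Therefore $v(t_j)=v(z)=0$ and
\[
v(1+\omega_j^2z^2)=v(1-t_j^2\omega_j^2z^2)=\eta .
\]
The two factors $1\pm t_j\omega_jz$ have non-negative valuation, so $0\le v(1+t_j\omega_jz)\le\eta$. In particular the denominator in (\ref{step}) is non-zero, and $v(1+z'^2)\ge h_j-\eta>\kappa$. This proves the claim.

Since $v(c_j)=-h_j/2$, we obtain $v(g)\le-\frac12\sum_jh_j+(k-1)\kappa$. Replacing each $\omega_j$ by $\bar\omega_j$ gives the same bound for $\bar g$. Adding the two bounds gives (\ref{val}).
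\end{proof}

For $L=p\ge5$, the theorem applies to every arc in (\ref{grid}) with $0<m<p$, and the bound in (\ref{val}) is at most $-(k+1)/2$. Hence the ends of a chain of two or more such arcs are never separated by a grid distance. The case $k=2$ is the impossible triangle on this grid.

The condition $p\ge5$ is sharp. A face of a cube, projected onto its circumsphere, has $\cos^2(\theta/2)=2/3$ and angles $2\pi/3$. Composite grids are also covered. Any $L$ not dividing $12$ has an exact prime-power factor $p^h$ with $h>2\kappa$, and the theorem then applies to all arcs with $p\nmid m$.

\section{Consequences of the Discretisation}
\label{cons}

Consider $n$ parties with a nominal unit state vector $\psi\in\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_n}$, where each $d_k\ge2$. A \emph{setting} for party $k$ is a unitary $d_k\times d_k$ matrix whose rows are the bras of a measurement basis. Each party has a finite list of at least two nominal settings. A \emph{context} $X$ selects one nominal setting $U_k$ for each party, and has the amplitude array
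\[
T^X=(U_1\otimes\cdots\otimes U_n)\,\psi .
\]
A statement holds for \emph{generic} nominal settings if it holds outside a closed set of measure zero in the product of unitary groups that parametrises the lists. This set may depend on $\psi$.

The exact state and settings of a run may differ from the nominal ones by less than a tolerance $\epsilon$ in norm. An exact state $\psi'$ within $\epsilon$ of $\psi$ \emph{supports} $X$ if its amplitude array is rational for some exact settings within $\epsilon$ of those of $X$. This is a weak requirement, since every party's exact setting may be chosen afresh for each context.

Every $\psi$ is a tensor product of \emph{indecomposable} factors, held by disjoint groups of parties, none of which factorises further. A factor is entangled if it involves at least two parties. A \emph{Bell pair} is a factor consisting of two maximally entangled qubits.

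\subsection{The Phases of an Entangled State}

To use the Separation Corollary we need to know when the phases of different amplitudes are tied together. This happens in only one situation.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Call $\psi$ \emph{flip-symmetric} if all parties are qubits and $J^{\otimes n}\bar\psi$ is proportional to $\psi$. Applying this map twice multiplies $\psi$ by $(-1)^n$, which forces $n$ to be even. For $n=2$, writing $\psi$ as a matrix $M$, the condition reads $\mathrm{adj}(M^\dagger)\propto M$. Then $MM^\dagger\propto I$, so $\psi$ is a Bell pair.

For a bit string $\mathbf i$, write $\mathbf i^*$ for its complement and $|\mathbf i|$ for its number of ones. For $U\in U(2)$ we have $\bar U=JUJ^{-1}/\det U$. Hence the amplitudes of a flip-symmetric state obey
\begin{equation}
\label{flip}
\overline{T^X_{\mathbf i}}=\gamma_X(-1)^{|\mathbf i|}\,T^X_{\mathbf i^*},\qquad|\gamma_X|=1 .
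\end{equation}

A monomial in the amplitudes and their conjugates has an \emph{exponent vector} $m$, where $m^X_{\mathbf i}$ is the number of factors $T^X_{\mathbf i}$ minus the number of factors $\overline{T^X_{\mathbf i}}$. Call $m$ \emph{trivial} if $m=0$, or if $\psi$ is flip-symmetric and $m=m^*$, where $(m^*)^X_{\mathbf i}=m^X_{\mathbf i^*}$.

\begin{lemma}
Let $\psi$ be indecomposable, with $n\ge2$, and fix $Q$. If the exponent vectors of two monomials have a non-trivial difference, then for generic nominal settings the monomials are non-zero and have different values of $\chi$.
\end{lemma}

\begin{proof}
Let $m$ be the difference. No amplitude vanishes identically. The zero set of a non-zero real-analytic function on a connected manifold is closed and has measure zero. It therefore suffices to show that $m$ is trivial if the relation
\begin{equation}
\label{relation}
\prod_{X,\mathbf i}\Big(T^X_{\mathbf i}\big/\overline{T^X_{\mathbf i}}\Big)^{Qm^X_{\mathbf i}}=1
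\end{equation}
holds identically in the nominal settings.

Treat the entries of all the setting matrices as independent variables. Let $\mathcal R$ be their polynomial ring over $\mathbb C$, with the determinants inverted. This is a unique factorisation domain, whose units are non-zero constants times products of powers of the determinants.

The amplitude $T^X_{\mathbf i}$ is the multilinear form with coefficients $\psi$, evaluated on row $i_k$ of each $U_k$. It is an irreducible polynomial: any factorisation would assign each of these rows wholly to one factor, and so would decompose $\psi$. It is not a multiple of a determinant, so it is prime in $\mathcal R$.

On unitary matrices, $\bar U=(U^{-1})^{\mathsf T}$. Thus $\overline{T^X_{\mathbf i}}=S^X_{\mathbf i}/\prod_k\det U_k$, where $S^X_{\mathbf i}$ is the form with coefficients $\bar\psi$, evaluated on row $i_k$ of each cofactor matrix. Since $U\mapsto(U^{-1})^{\mathsf T}$ induces an automorphism of $\mathcal R$, the polynomial $S^X_{\mathbf i}$ is also prime in $\mathcal R$. It is homogeneous of degree one in every row of $U_k$ except row $i_k$, which it does not involve.

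Each of these polynomials omits a row of every matrix, so none is divisible by a determinant. Two of them are therefore associates in $\mathcal R$ only if they are proportional, and then they must involve the same rows of the same matrices. The only possibility is the pair $S^X_{\mathbf i}$, $T^X_{\mathbf i^*}$ when all parties are qubits. By the formula for $\bar U$ above, these are proportional exactly when $\psi$ is flip-symmetric.

A polynomial that vanishes on a product of unitary groups vanishes identically. So (\ref{relation}) is an identity in the fraction field of $\mathcal R$. The prime $T^X_{\mathbf i}$ occurs in it with exponent $Q(m^X_{\mathbf i}-m^X_{\mathbf i^*})$ if $\psi$ is flip-symmetric, and with exponent $Qm^X_{\mathbf i}$ otherwise. These exponents must all vanish, so $m$ is trivial.
\end{proof}

\subsection{One State, One Context}

We can now state the main result.

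\begin{theorem}[Single Context]
\label{single}
Suppose that $\psi$ has an entangled indecomposable factor which is not a Bell pair. For generic nominal settings there is an $\epsilon>0$ such that no exact state supports two contexts which differ at any party of that factor.

Conversely, if every entangled indecomposable factor of $\psi$ is a Bell pair, then $\psi$ supports every context at every tolerance.
\end{theorem}

\begin{proof}
There are finitely many pairs of contexts, so for the first statement it suffices to treat one pair $X,Y$. Assume first that $\psi$ is indecomposable.

Divide the parties into two non-empty groups, so that an amplitude array becomes a matrix $T_{ij}$. The purity of the first group is
\begin{equation}
\label{purity}
\mathrm{tr}\,(TT^\dagger)^2=\sum_{i,i',j,j'}R_{ii'jj'},\qquad R_{ii'jj'}=T_{ij}\,\overline{T_{i'j}}\;T_{i'j'}\,\overline{T_{ij'}} .
\end{equation}
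It does not depend on the settings. If an exact state supports both $X$ and $Y$, subtracting the two expressions for its purity gives a vanishing sum of rational amplitudes. The number $K$ of terms is fixed, and as $\epsilon\to0$ they approach their nominal values uniformly. It remains to find a set $\mathcal C$ to which the Separation Corollary applies at the nominal values.

A term with $i=i'$ or $j=j'$ has exponent vector zero. Any other term has an exponent vector with alternating entries $\pm1$ on the four cells of a rectangle, within its own context. Exactly two terms, $R_{ii'jj'}$ and $R_{i'ij'j}$, have this exponent vector, and they are equal. Choose one such term $R_0$ in context $X$, with exponent vector $m_0$. Let $\mathcal C$ consist of the terms whose exponent vectors differ trivially from $m_0$.

If $\psi$ is not flip-symmetric, then $\mathcal C$ consists of two terms, both equal to $R_0$.

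If $\psi$ is flip-symmetric, then $n\ge4$, because $n$ is even and $\psi$ is not a Bell pair. In this case put at least two qubits in each group, and choose $R_0$ with $i'\notin\{i,i^*\}$ and $j'\notin\{j,j^*\}$. Then $m_0-m_0^*$ is non-zero on exactly eight cells of context $X$. They form the two blocks
\[
\{i,i'\}\times\{j,j'\}\qquad\text{and}\qquad\{i^*,i'^*\}\times\{j^*,j'^*\},
\]
which share no row or column. A term of $\mathcal C$ has $m-m^*=m_0-m_0^*$. Its four cells and their complements must cover all eight cells, so its rectangle lies within the union of the blocks, and is therefore one of them. Thus $m=m_0$ or $m=-m_0^*$. In the second case the term is
\[
\overline{T_{i^*j^*}}\;T_{i'^*j^*}\,\overline{T_{i'^*j'^*}}\;T_{i^*j'^*}.
\]
By (\ref{flip}) this equals $R_0$, since the factors $\gamma_X$ cancel and the four signs multiply to $1$. So $\mathcal C$ consists of four terms, all with nominal value $R_0$.

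In either case the nominal sum over $\mathcal C$ is $2R_0$ or $4R_0$. By the Lemma, for generic settings all terms are non-zero, and every term outside $\mathcal C$ has a value of $\chi$ different from $\chi(R_0)$. The Separation Corollary now supplies $\epsilon$.

For a general state write $\psi=\psi_1\otimes\psi_2$, where $\psi_1$ is the given factor, and add the parties of $\psi_2$ to the second group. Generically the amplitudes $\tau_l$ of $\psi_2$ are all non-zero. Each nominal term of (\ref{purity}) is a term for $\psi_1$ multiplied by a positive number $|\tau_l|^2|\tau_{l'}|^2$, which leaves $\chi$ unchanged. Enlarge $\mathcal C$ by including all $l,l'$. Its nominal sum is unchanged, so the same argument applies. The exact state is not required to factorise.

For the converse, it suffices to treat each factor, because a tensor product of rational arrays is rational. For a single-party factor, rational unit vectors are dense, and any nearby unit vector can be reached by a small change of setting. For a Bell pair, the arrays are the matrices
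\[
\frac{e^{i\gamma}}{\sqrt2}\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad|a|^2+|b|^2=1 .
\]
Rational arrays are dense among these, and any nearby one can be reached by a small change of either setting.
\end{proof}

The first statement covers every partially entangled pair of qubits, every entangled bipartite pure state in higher dimensions, and every genuinely entangled pure state of three or more parties, including the GHZ and W states. The tolerance does not depend on $L$, and the two contexts may even use different grids. The terms of (\ref{purity}) are also unaffected by rephasing local basis vectors, so the result does not depend on a phase convention.

\subsection{Interpreting Bell's Theorem}

A look-up table needs an outcome for every setting of every party. Say that the discretisation \emph{permits a complete table} at tolerance $\epsilon$ if there are an exact state, and one exact setting for each nominal setting, all within $\epsilon$, which make every context rational. Here an exact setting, including the phases of its basis vectors, is shared by all contexts that use it.

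For the singlet this leads to Palmer's geometric conditions. With settings $U$ and $V$, the array is proportional to $UV^{-1}J$. The first column of $UV^{-1}$ is, up to a phase, $(\cos\frac\theta2,\,e^{i\phi}\sin\frac\theta2)^{\mathsf T}$, where $\theta$ and $\phi$ locate Bob's direction in Alice's frame. So the arcs joining Alice's directions to Bob's have rational cosines, and two arcs at a common vertex meet at a rational angle.

\begin{theorem}
\label{table}
For any pure state $\psi$ and generic nominal settings, the discretisation permits a complete table at every tolerance if and only if $\psi$ is a product of single-party states.
\end{theorem}

\begin{proof}
For a product state, adjust each local setting separately, as in the converse part of Theorem \ref{single}. If $\psi$ has an entangled factor other than a Bell pair, that theorem excludes a table for small $\epsilon$.

It remains to consider a Bell-pair factor, held by Alice and Bob. Fix the settings of any other parties, and one of their joint outcomes with non-zero nominal amplitude. For exact settings $U_0,U_1$ and $V_0,V_1$, the corresponding $2\times2$ slices of the four arrays are $T^{xy}=U_xMV_y^{\mathsf T}$. The matrix $M$ is the same in all four, and is invertible for small $\epsilon$. Consequently
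\[
W:=T^{00}\,\mathrm{adj}(T^{10})\,T^{11}=\det(T^{10})\,T^{01},
\]
and hence
\begin{equation}
\label{square}
W_{00}\,T^{01}_{01}-W_{01}\,T^{01}_{00}=0 .
\end{equation}
Expanding $W$ turns (\ref{square}) into a sum of eight signed monomials, each containing one entry from each array. They form a rational array if all four contexts are rational.

Let $\mathcal C$ be the first four monomials. At the nominal values, the amplitude of the other parties is a common factor and may be ignored. In context $01$, the exponent vectors inside and outside $\mathcal C$ differ by $+1$ at the cell $01$ and $-1$ at the cell $00$. This difference is not trivial, so by the Lemma the values of $\chi$ are generically different. The sum over $\mathcal C$ is $\det(T^{10})\,T^{01}_{00}T^{01}_{01}$, which is generically non-zero. The Separation Corollary completes the proof.
\end{proof}

This is an arithmetic counterpart of the theorem that every entangled pure state violates a Bell inequality \cite{Gisin,PR}. It adds to \cite{P22} even for the singlet. The argument there assumes a rational cosine between Bob's two alternative directions, which is not a condition on the amplitudes of the pair in any of the four contexts. Theorem \ref{table} needs no such assumption, and allows the exact state to vary.

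Genericity cannot be dropped from Theorems \ref{single} and \ref{table}. The state $(3|00\rangle+4|11\rangle)/5$ is rational in every context built from real rotation matrices with rational entries. Such matrices are dense among real rotations, so they include settings that violate the CHSH inequality.

\section{Deterministic Models}
\label{det}

Consider any model in which the amplitude array of every run is rational, and in which $\lambda$ includes the exact state emitted by the source. Let $\psi$ be indecomposable and entangled, but not a Bell pair. Take generic nominal settings and the tolerance of Theorem \ref{single}.

The sets of exact states supporting different contexts are disjoint. They are measurable, being countable unions of compact sets. So the distributions $\rho(\cdot|X)$ are mutually singular. In the notation of \cite{P22},
\begin{equation}
\label{maximal}
\rho(\lambda|X)\ne0\ \Longrightarrow\ \rho(\lambda|Y)=0\qquad\text{for every nominal context }Y\ne X .
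\end{equation}
The context is thus a function of $\lambda$, and the mutual information takes its largest possible value, $I(\lambda;X)=H(X)$. Leaving the exact state out of $\lambda$ does not remove this correlation, since it is then the prepared state itself that reveals the settings.

In particular, the nominal independence proposed in \cite{P26a} cannot extend to these states. For two parties choosing uniformly and independently among $M$ settings each, the discretisation demands $2\log_2M$ bits of correlation. Without the discretisation, $2\log_2d$ bits suffice for two $d$-dimensional systems, whatever the number of settings \cite{Hall}.

Models satisfying (\ref{maximal}) do exist. Given $X$, round the squared amplitudes and phases of $T^X$ to the grid, preserving normalisation, and undo the nominal settings to obtain $\psi'$. For large $L$ this is within $\epsilon$ of $\psi$. List $L$ joint outcomes with the rounded frequencies, and let $\lambda$ consist of $\psi'$ and a uniformly distributed position in the list. Each outcome is then a function of $\lambda$ alone, and each probability is within $1/L$ of its quantum value. This is the construction of Brans \cite{Brans}, and Theorem \ref{single} shows that its complete dependence on the settings is unavoidable here.

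For the singlet a much more economical model is possible. Define a \emph{network} to be a countable bipartite graph whose vertices are exact directions of Alice and of Bob, with the following properties. Each edge $e$ has $\cos^2(\theta_e/2)=m_e/p$ with $0<m_e<p$. Any two edges at a vertex meet at a rational angle other than $0$ and $\pi$.

\begin{theorem}
\label{strings}
Let $p\ge5$ be prime. In any network, one string of $2p$ bits can be assigned to each vertex so that, on every edge, the joint frequencies of the two strings are exactly the singlet probabilities. No shorter length is possible if the network has an edge. Moreover, there are networks in which the neighbours of every vertex come within $O(p^{-1/2})$ of every direction.
\end{theorem}

\begin{proof}
By Theorem \ref{polygon} the network has no cycles. Choose a root in each component. Label the positions in a string by $(s,\xi)$, with $s=\pm1$ and $1\le\xi\le p$. Give each root the value $s$ at position $(s,\xi)$. On crossing an edge $e$ away from the root, reverse the value precisely when $\xi\le m_e$. This is well defined because paths are unique.

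Changing $s$ reverses every value. So on edge $e$ each of the two unequal pairs of outcomes occurs $m_e$ times, and each equal pair occurs $p-m_e$ times. The frequencies are $\frac12\cos^2(\theta_e/2)$ and $\frac12\sin^2(\theta_e/2)$, as required. One of the fractions $m_e/2p$ and $(p-m_e)/2p$ is in lowest terms, so the length is minimal.

For the last statement, grow a tree from any direction, alternating between the parties. At each new vertex measure longitude from the incoming edge, or from an arbitrary meridian at the root. Put $r=\lfloor\sqrt p\rfloor$. For each $1\le j<p$, add an edge at longitude $2\pi j/p$, with $0<m_e<p$ and with $\theta_e$ as close as possible to $\pi(j\bmod r)/r$. Since $p$ is odd, no two edges at a vertex are parallel or opposite. By Theorem \ref{polygon}, no point is reached twice. The gaps between grid colatitudes are $O(p^{-1/2})$. Any $r$ consecutive values of $j$ include all residues modulo $r$, and span a longitude of $O(p^{-1/2})$. The claim follows.
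\end{proof}

That consistent distributions on an acyclic graph have a joint extension is a classical fact \cite{Vor}. What is new here is that the arithmetic of the grid forces acyclicity. In \cite{P26a,P26b} the strings are matched for one change of setting at a time. Theorem \ref{strings} shows that they remain consistent under arbitrarily many alternating changes within a network. For large $p$ its edges approximate any pair of nominal directions, so they violate every Bell inequality that spin measurements on the singlet violate. Each outcome depends only on the local exact direction and on $(s,\xi)$, whose distribution is the same on every edge.

This does not contradict Bell's theorem. Suppose each exact direction were a function of the local nominal choice and of variables independent of both choices. Two well-separated choices on each side would then produce a quadrilateral, and the network contains none. The selection of an edge must therefore involve a nonlocal dependence or a correlation with the choices, in agreement with Sen's analysis \cite{Sen}.

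\section{The Question of Fine Tuning}
\label{tuning}

Rational and irrational states can be arbitrarily close, and \cite{P22} invokes a $p$-adic metric to argue that the distinction between them is robust. Theorems \ref{single} and \ref{table} are robust in the ordinary Euclidean metric. Their proofs give no useful numerical value of $\epsilon$, but for two qubits the excluded regions can be shown to be large.

For a two-qubit array put
\[
s=|T_{00}T_{11}|,\qquad t=|T_{01}T_{10}|,\qquad\Phi=\arg\big(T_{00}T_{11}\overline{T_{01}T_{10}}\big).
\]
The quantity
\begin{equation}
\label{delta}
\delta=|\det T|^2=s^2+t^2-2st\cos\Phi
\end{equation}
does not depend on the settings.

\begin{proposition}
\label{explicit}
Let $T$ and $T'$ be rational arrays of the same two-qubit state. If $st>0$ and $0<|\cos\Phi|<\frac12$, then
\[
s't'\ge\frac{\sqrt5-1}{8}\,st .
\]
\end{proposition}

\begin{proof}
Since $-1<\cos2\Phi<-\frac12$, the root of unity $e^{2i\Phi}$ has order $N\ge5$. Choose an automorphism $\sigma$ of $\overline{\mathbb Q}$ taking it to $e^{2\pi i/N}$. The numbers $s^2$ and $t^2$ are rational, and
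\[
(\delta-s^2-t^2)^2=2s^2t^2(1+\cos2\Phi).
\]
Hence $\sigma(\delta)=s^2+t^2\pm2st\cos(\pi/N)$. On the other hand, (\ref{delta}) for $T'$ shows that $\delta$ and all its conjugates lie within $2s't'$ of $s'^2+t'^2$. Therefore
\[
4s't'\ge|\sigma(\delta)-\delta|\ge2st\Big(\cos\frac\pi5-\frac12\Big)=\frac{\sqrt5-1}{2}\,st .\qedhere
\]
\end{proof}

For example, the conditions $st>1/20$ and $60^\circ<\Phi<90^\circ$ define an open set of arrays, which contains $\frac12(1,1,1,e^{5\pi i/12})$. Suppose that a state has a rational array in this set. If both parties instead measure within a Bloch angle $\alpha$ of its Schmidt axes, then $|T'_{01}|$ and $|T'_{10}|$ are at most $\sqrt2\sin(\alpha/2)$, and $s'\le\frac12$. Thus $s't'\le\sin^2(\alpha/2)$. Since
\[
\sin^2 5^\circ<0.0077<\frac{\sqrt5-1}{160},
\]
the state is undefined for \emph{every} pair of directions within $10^\circ$ of its Schmidt axes, on every grid.

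Fine tuning reappears, however, in the one case that escapes Theorem \ref{single}. A source that is only approximately maximally entangled does not share the exception.

\begin{proposition}
\label{exact}
Let the nominal state be the singlet, with nominal directions $\mathbf a_0,\mathbf a_1$ and $\mathbf b_0,\mathbf b_1$. Suppose that the four vectors $\mathbf a_x\times\mathbf b_y$ are non-zero, span $\mathbb R^3$, and do not all have the same length. For small enough $\epsilon$, any exact state that supports all four contexts is exactly maximally entangled.
\end{proposition}

\begin{proof}
Nominally $\Phi=\pi$ and $st=|\mathbf a_x\times\mathbf b_y|^2/16$. Take any context, and a second one with a different nominal value of $st$. Write their exact phases as $\pi+u$ and $\pi+u'$. By (\ref{delta}),
\[
(s^2+t^2)+st\,e^{iu}+st\,e^{-iu}-(s'^2+t'^2)-s't'e^{iu'}-s't'e^{-iu'}=0 .
\]
Apply Theorem \ref{sums} with $K=6$. For small $\epsilon$ we have $|u|,|u'|<\pi/2Q$, so two terms have the same $\chi$ only if the corresponding numbers among $0,\pm u,\pm u'$ coincide. If $u\ne0$, then $st\,e^{iu}$ must cancel exactly one of the last two terms. This gives $st=s't'$, which is false for small $\epsilon$. Hence $\Phi=\pi$ exactly in all four contexts.

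When $\Phi=\pi$, rephasing rows and columns makes $T$ real. Alice's basis vectors, her reduced state, and her state conditioned on Bob's first outcome are then all real in one basis. Their Bloch vectors $\mathbf a'$, $\mathbf n$ and $\mathbf b'$ are therefore coplanar, so $\mathbf n\cdot(\mathbf a'\times\mathbf b')=0$. The vector $\mathbf n$ is common to the four contexts, while $\mathbf a'\times\mathbf b'\to-\mathbf a_x\times\mathbf b_y$ as $\epsilon\to0$. For small $\epsilon$ these four vectors span $\mathbb R^3$. Thus $\mathbf n=0$, and the state is maximally entangled.
\end{proof}

If (\ref{statind}) holds for nominal settings, then almost every emitted state supports all four contexts. In a generic singlet experiment, nominal independence therefore requires the source to emit, with probability one, states from a set of codimension three.

\section{Conclusions}

How much of the impossible-triangle account of Bell's theorem is special to the singlet? The absence of a complete look-up table is not special at all. For generic settings and small tolerances it characterises entanglement among pure states, in all finite dimensions and for any number of parties, uniformly in the discretisation. For the singlet on a prime grid, the triangle is also just the first of an infinite family of impossible polygons, and their absence gives an exact bit-string model.

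What is special is the freedom to change a nominal setting while keeping the exact state fixed. Among genuinely entangled states this generically belongs to Bell pairs alone, and there it requires exactly maximal entanglement. For every other such state, the exact state determines the nominal choices of all the parties.

These results concern pure states, complete projective measurements and generic nominal settings, at a tolerance that may be very small outside the range of Proposition \ref{explicit}. They are not an experimental refutation of discretised Hilbert space, since a model of Brans type reproduces the quantum statistics on a fine grid. They show that a theory which keeps the rationality rule for such states must also explain why the prepared state encodes the experimenters' choices.

\end{document}
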